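\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\allowdisplaybreaks
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TW}{F_{\mathrm{TW}}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ve}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Uniform precise deviations in geometric last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the distribution of the last passage time in geometric last passage percolation (LPP) with errors that are uniform in all four parameters: the two sides of the lattice, the level, and the parameter of the weights. We obtain an expansion of the lower tail to all orders, the upper tail with its prefactor, and a Tracy--Widom approximation with relative error that connects the two. In particular, we prove the uniformity in the aspect ratio suggested by Byun, Charlier, Moreillon and Simm. We also show that the large deviation rate bounds the lower tail at every finite size, with prefactor one. The proofs rest on a \textit{comparison principle} for the $\sigma$-form of the Painlev\'e~VI equation.
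\end{abstract}

\maketitle

\section{Introduction and main results}

Let $q\in(0,1)$, and attach to the sites of $\mathbb Z_+^2$ independent weights with
\[
\PP(\omega_{i,j}=k)=(1-q^2)q^{2k},\qquad k=0,1,2,\ldots
\]
The last passage time $G_{n,m}$ is the largest total weight of an up-right path from $(1,1)$ to $(n,m)$. Johansson \cite{Joh00} proved that $G_{\lfloor\gamma N\rfloor,N}/N$ converges to
\[
\omega(\gamma,q)=\frac{(1+q\sqrt\gamma)^2}{1-q^2}-1,
\]
that lower and upper large deviations have speeds $N^2$ and $N$, and that the fluctuations follow the Tracy--Widom law \cite{TW94}
\[
\TW(s)=\exp\Big(-\int_s^\infty(z-s)u_{\rm HM}(z)^2\,dz\Big),
\]
where $u_{\rm HM}$ is the Hastings--McLeod solution of $u''=zu+2u^3$.

Byun, Charlier, Moreillon and Simm \cite{BCMS} computed both tails up to the constant term. For fixed $q$, $\gamma\ge1$ and $0<\delta<\omega(\gamma,q)$, their lower tail formula is
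\begin{equation}\label{bcms}
\log\PP\big[G_{\gamma N+\mathsf n,N}\le\delta N\big]=L_1N^2+L_2N-\frac1{12}\log N+L_4+O\Big(\frac{\log N}N\Big),
\end{equation}
with bounded $\mathsf n$ and explicit coefficients. The cases $\gamma=1$ and $\gamma>1$ are proved separately. Three situations are not covered.
\begin{itemize}
\item \textbf{Intermediate lattices}, where $1\ll n-m\ll m$. It is suggested in \cite[Remark 1]{BCMS} that \eqref{bcms} is uniform on compact subsets of $\{\gamma\ge1\}$.
\item \textbf{Moderate deviations}, where $\delta\to\omega(\gamma,q)$.
\item \textbf{Degenerate parameters}, where $q\to0$, $q\to1$, $\delta\to0$ or $\gamma\to\infty$. These include the passages to Poissonian, exponential and Brownian LPP.
\end{itemize}
We treat all of them at once. \emph{Throughout the paper, the constants $c,C>0$ and those implied by $O$, $\lesssim$, $\asymp$ are absolute, unless a subscript indicates otherwise.}

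Let $n\ge m\ge1$ and $\ell\ge1$ be integers, and put
\[
t=q^2,\quad \alpha=n-m,\quad\theta=n+m+\ell,\quad A=m(n+\ell),\quad B=n(m+\ell),\quad M=\min\{m,\ell\}.
\]
Define
\[
Q(r)=(\ell-\theta r)^2-4nmr,\qquad g(r)=-\frac{Q(r)}{4r(1-r)}=\frac14\Big(\theta^2-\frac{\ell^2}r-\frac{\alpha^2}{1-r}\Big).
\]
The roots of $Q$ satisfy $0<t_c<t_+\le1$, and $t>t_c$ is equivalent to $\ell<m\,\omega(n/m,q)$. We write $x=\log\frac t{1-t}$, so that $\int_a^b\phi\,dx$ stands for $\int_a^b\phi(t)\frac{dt}{t(1-t)}$. The two rate functions are
\begin{equation}\label{rates}
I(t)=\int_0^th_0\,dx,\quad\text{where } h_0(t)=\max_{t_c\le r\le\ell/\theta}(t-r)g(r),\qquad\text{and}\qquad J(t)=\int_t^{t_c}\sqrt Q\,dx\quad(t\le t_c).
\end{equation}
Note that $I=0$ for $t\le t_c$. Our first result involves no asymptotics.

\begin{thm}[\textbf{Two-sided bound}]\label{thm:bound}
For all $n,m,\ell$ and $q$,
\[
c\,M^{-1/12}e^{-I}\le\PP[G_{n,m}\le\ell]\le e^{-I}.
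\]
Moreover, $e^I\,\PP[G_{n,m}\le\ell]$ is non-increasing in $q$. It tends to $1$ as $q\to0$, and to a limit of order $M^{-1/12}$ as $q\to1$.
\end{thm}

For $t>t_c$, the maximiser $\rr$ in \eqref{rates} is the unique solution in $(t_c,\ell/\theta]$ of
\begin{equation}\label{req}
\frac{\ell^2t}{\rr^2}+\frac{\alpha^2(1-t)}{(1-\rr)^2}=\theta^2.
\end{equation}
The constant term and the small parameter of the lower tail are
\[
\mathcal L=\zeta'(-1)-\frac1{24}\log\frac{g(\rr)^3\mathcal N(\rr)}{4A^2B^2},\qquad \ve=\frac{\sqrt{1-y}}{M^2y^3},
\]
where $\zeta$ is the Riemann zeta function, $y=g(\rr)/A\in(0,1)$, and
\[
\mathcal N(r)=\theta^2\big(\ell^2(1-r)^3+\alpha^2r^3\big)-\ell^2\alpha^2.
\]
The higher-order terms have two sources. The first is the remainder in the expansion of the Barnes $G$-function,
\[
\mathfrak b(k)=\log G(k+1)-\Big(\frac{k^2}2\log k-\frac34k^2+\frac k2\log2\pi-\frac{\log k}{12}+\zeta'(-1)\Big)\sim\sum_{j\ge1}\frac{B_{2j+2}}{4j(j+1)k^{2j}},
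\]
with $B_{2j}$ the Bernoulli numbers \cite[Section 5.17]{NIST}. It enters through
\[
\mathcal R=\mathfrak b(n)+\mathfrak b(m)+\mathfrak b(\ell)+\mathfrak b(\theta)-\mathfrak b(n+m)-\mathfrak b(n+\ell)-\mathfrak b(m+\ell)=O(M^{-2}).
\]
The second is the unique formal series $H=h_0+\hbar h_1+\hbar^2h_2+\cdots$ on $(t_c,1)$ that solves
\begin{equation}\label{formal}
\hbar\,\big(t(1-t)H''\big)^2=R[H]:=H'^2\big(Q(r)+4H'r(1-r)\big),\qquad r=t-H/H'.
\end{equation}
Each $h_k$ is obtained from its predecessors by differentiation and rational operations, see Subsection~\ref{sub:sing}. It is homogeneous of degree $2-2k$ in $(n,m,\ell)$.

\begin{thm}[\textbf{Lower tail probability}]\label{thm:lower}
For all $n,m,\ell$ and all $q^2>t_c$,
\begin{equation}\label{lower1}
\log\PP[G_{n,m}\le\ell]=-I+\mathcal L+O\Big(\frac1I+\frac1{M^2}\Big).
\end{equation}
More precisely, $\ve\lesssim I^{-1}+M^{-2}$, and for every $K\ge1$,
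\begin{equation}\label{lowerK}
\log\PP[G_{n,m}\le\ell]=-I+\mathcal L+\mathcal R+\sum_{k=2}^K\int_t^1h_k\,dx+O_K(\ve^K).
\end{equation}
\end{thm}

This settles the question raised in \cite[Remark 1]{BCMS} and removes the logarithm from the error in \eqref{bcms}.

\begin{cor}[\textbf{Uniformity in the aspect ratio}]\label{cor}
Let $(\gamma,\delta,q)$ range over a compact subset of $\{\gamma\ge1,\ 0<q<1,\ 0<\delta<\omega(\gamma,q)\}$, let $\mathsf n$ be bounded, and let $\gamma N+\mathsf n$ and $\delta N$ be integers. For each $K\ge0$,
\[
\log\PP\big[G_{\gamma N+\mathsf n,N}\le\delta N\big]=L_1N^2+L_2N-\frac1{12}\log N+L_4+\sum_{j=1}^K\frac{L_{4+j}}{N^j}+O\Big(\frac1{N^{K+1}}\Big),
\]
where the implied constant depends only on $K$, the compact set and the bound on $\mathsf n$. The coefficients are polynomial in $\mathsf n$ and real-analytic in $(\gamma,\delta,q)$, also at $\gamma=1$. If $\mathsf n=0$, only even powers of $N$ occur.
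\end{cor}

We turn to the upper tail, and then to the region between the tails.

\begin{thm}[\textbf{Upper tail probability}]\label{thm:upper}
For all $n,m,\ell$ and all $t=q^2<t_c$,
\[
\log\PP[G_{n,m}>\ell]=-J+\log\frac{\sqrt{AB}\,t(1-t)}{2\pi Q(t)^{3/2}}+O\Big(\frac1J+\frac1M\Big).
\]
\end{thm}

\begin{thm}[\textbf{Tracy--Widom approximation}]\label{thm:TW}
Put $s=-(12I)^{1/3}$ if $t\ge t_c$, and $s=(3J/4)^{2/3}$ if $t\le t_c$. Whenever $1+|s|\le cM^{2/3}$,
\[
\frac{\PP[G_{n,m}\le\ell]}{\TW(s)}=1+O\Big(\frac{1+|s|}{M^{2/3}}\Big),\qquad
\frac{\PP[G_{n,m}>\ell]}{1-\TW(s)}=1+O\Big(\frac{1+|s|}{M^{2/3}}\Big).
\]
\end{thm}

Use Theorem~\ref{thm:TW} for $|s|\le M^{4/15}$, and Theorems~\ref{thm:lower} and~\ref{thm:upper} otherwise. This determines both $\PP[G_{n,m}\le\ell]$ and $\PP[G_{n,m}>\ell]$ up to a factor $1+O(M^{-2/5})$ as $\min\{n,m,\ell\}\to\infty$, for every $q$ and with no relation imposed between the parameters.

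\begin{rem}[Sharpness]
Neither error term can be reduced in \eqref{lower1} or in Theorem~\ref{thm:upper}. By Theorem~\ref{thm:TW}, the terms $1/I$ and $1/J$ are forced by the first corrections to the tails of $\TW$, which are non-zero \cite{BBD08}. For $n=m=\ell$, the error in \eqref{lower1} tends to $\mathcal R$ as $q\to1$, and $|\mathcal R|\asymp M^{-2}$ for large $M$. By \eqref{at0}, \eqref{J0} and Stirling's formula, the error in Theorem~\ref{thm:upper} has order $1/M$ as $q\to0$.
\end{rem}

\begin{rem}[Comparison with \cite{BCMS}]
By uniqueness of asymptotic expansions, $L_1,L_2,L_4$ in Corollary~\ref{cor} are the coefficients in \eqref{bcms}. For example, if $n=m$ then $\rr=\ell q/\theta$ and $h_0=(\theta q-\ell)^2/4$, and one recovers \cite[Theorem 1.1]{BCMS} with $\mathsf n=0$ directly. For fixed ratios, Theorem~\ref{thm:upper} gives \cite[Theorem 1.3]{BCMS} with $O(1/N)$ in place of $o(1)$. The event there should be read as $G>\delta N$ with $\delta N$ an integer, which is what the duality \eqref{dual} produces.
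\end{rem}

We briefly review other work on these questions. The expansions in \cite{BCMS} come from a duality with the Jacobi unitary ensemble (JUE), combined with \cite{CG21,Fo12}; the JUE rate functions appear in \cite{RKC12}. For a fixed off-critical one-cut potential, expansions to all orders follow from the theory of Borot and Guionnet \cite{BG13}, so the new feature of \eqref{lowerK} is its uniformity. For fixed $q$ and $\gamma$, Baik, Deift, McLaughlin, Miller and Zhou \cite{BDMMZ01} found the leading term of the lower moderate deviations. Corwin and Hegde \cite{CH} proved a lower tail bound on the square that is uniform in $q$, with exponent $3/2$. In comparison, Theorem~\ref{thm:bound} gives the bound $e^{-|s|^3/12}$ for all $s\le0$ and all lattices.

On the random matrix side, precise moderate deviations are known for the lower tail of a Laguerre ensemble \cite{DIK08} and for the upper tail of unitary ensembles with a fixed potential \cite{EKS16}. For leading-order tail estimates in $\beta$-ensembles, see \cite{BBBK24,WZ26}. Johnstone \cite{Jo08} obtained the rate $N^{-2/3}$ in the Tracy--Widom limit of the JUE with proportional parameters. Didier, Gkogkou, Lopez Santander and McLaughlin \cite{DGLM26} recently treated the case where one exponent grows like a higher power of the dimension, and computed the first correction. An inhomogeneous model related to a $q$-deformed JUE is studied in \cite{BJS26}.

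Our argument starts from the duality of \cite{BCMS} and the Painlev\'e~VI equation of \cite{HS99,CZ10}. We fix the constant term by integrating a differential identity from a degenerate endpoint, an idea that we take from Deift, Its and Krasovsky \cite{DIK08}. In place of Riemann--Hilbert analysis, we use the classical method of sub- and supersolutions.

\subsection*{Outlook of the paper}
\begin{itemize}
\item In Section~\ref{sec:P6}, we show that the relevant Painlev\'e~VI solution is convex and obeys a comparison principle.
\item In Section~\ref{sec:lower}, we construct barriers from the series \eqref{formal} and prove Theorems~\ref{thm:bound} and~\ref{thm:lower} and Corollary~\ref{cor}.
\item Sections~\ref{sec:upper} and~\ref{sec:TW} contain the proofs of Theorems~\ref{thm:upper} and~\ref{thm:TW}.
\end{itemize}

\section{Duality and the Painlev\'e VI equation}\label{sec:P6}

We fix $n,m,\ell$ and let $t$ vary. Write
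\[
P(t)=\PP[G_{n,m}\le\ell],\qquad D=t(1-t)\frac d{dt}=\frac d{dx},\qquad h=-D\log P,\qquad f=h-h_0.
\]

\subsection{Exact identities}
The Schur function expansion of \cite[Section 2]{Joh00} reads
\[
P(t)=(1-t)^{nm}\mathcal Z(t),\qquad\mathcal Z(t)=\sum_{\lambda:\ \lambda_1\le\ell}s_\lambda(1^n)s_\lambda(1^m)t^{|\lambda|}.
\]
So $h$ is rational, has no pole on $[0,1]$, and $h(1)=nm$. The unrestricted sum equals $(1-t)^{-nm}$, and the smallest omitted partition is $(\ell+1)$. Therefore
\begin{equation}\label{at0}
h(t)\sim\frac{nm}{\ell+1}\binom{n+\ell}\ell\binom{m+\ell}\ell t^{\ell+1},\qquad t\to0.
\end{equation}
Cutting a plane partition along its main diagonal gives two semistandard tableaux of the same shape. Hence $\mathcal Z(1)$ counts the plane partitions in an $n\times m\times\ell$ box, and MacMahon's formula \cite[Section I.5, Example 13]{Mac} gives
\begin{equation}\label{macmahon}
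\mathcal Z(1)=\frac{G(n+1)G(m+1)G(\ell+1)G(\theta+1)}{G(n+m+1)G(n+\ell+1)G(m+\ell+1)}.
\end{equation}

After reflection of $[0,1]$, the duality between LPP and the JUE \cite[Section 2.2]{BCMS} states that
\begin{equation}\label{dual}
P(t)=\frac{\mathcal J(t)}{\mathcal J(0)},\qquad\mathcal J(t)=\int_{[t,1]^m}\prod_{i<j}(u_i-u_j)^2\prod_{i=1}^mu_i^\ell(1-u_i)^\alpha\,du_i.
\end{equation}
Thus our theorems also describe the extreme eigenvalues of the JUE. By \cite[Theorem 1]{CZ10}, the function $\varsigma=-D\log\mathcal J-\frac{\theta^2}4t+\frac18(\theta^2+\alpha^2-\ell^2)$ satisfies
\[
\varsigma'\big(t(1-t)\varsigma''\big)^2+\big(2\varsigma'(t\varsigma'-\varsigma)-\varsigma'^2-v_1v_2v_3v_4\big)^2=\prod_{j=1}^4(\varsigma'+v_j^2),
\]
with $v_1=\frac{\alpha+\ell}2$, $v_2=\frac{\alpha-\ell}2$ and $v_3=v_4=\frac\theta2$. This is stated for positive real exponents, and it extends to $\alpha=0$ by continuity. Put
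\[
X=h',\qquad W=th'-h,\qquad Z=X-W.
\]
The second bracket equals $\varsigma'(W-Z)-v_1v_2X$. Expanding and dividing by $\varsigma'=X-\theta^2/4$, we get
\begin{equation}\label{P6}
\big(t(1-t)h''\big)^2=4XWZ+\ell^2XZ+\alpha^2XW-\theta^2WZ=R[h].
\end{equation}
At $t=1$ we have $Z=nm$, and the right-hand side equals $((n+m)W-\ell nm)^2$. It follows that
\begin{equation}\label{at1}
h'(1)=X_1:=\frac{nm\theta}{n+m}\in[A/2,A),\qquad\frac{W(1)}{X_1}=\frac\ell\theta.
\end{equation}

\subsection{The leading term}\label{sub:sing}
For a variable $X\in[0,A)$, put $U=\sqrt{A-X}$ and $V=\sqrt{B-X}$, so that $V^2-U^2=\alpha\ell$. The quadratic
\[
Q(r)+4Xr(1-r)=4r(1-r)(X-g(r))
\]
has leading coefficient $\theta^2-4X=(\ell+\alpha)^2+4U^2$ and discriminant $16U^2V^2$. Its smaller root $\rho=\rho(X)$ satisfies $g(\rho)=X$ and
\begin{equation}\label{rho}
\rho=\frac{\ell^2}{\ell^2+(U+V)^2},\qquad\rho'=\frac{\rho(1-\rho)}{UV},\qquad\frac{\rho''}{\rho'}=\frac{(V-U)^2+4(1-\rho)UV}{2U^2V^2}\in\Big(0,\frac2{U^2}\Big].
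\end{equation}
We have $\rho(0)=t_c$ and $\rho(X_1)=\ell/\theta$. The function $W_0(X)=X\rho(X)$ is convex, and $T:=W_0'$ increases from $T(0)=t_c$ to $T(X_1)=1$. Hence
\[
h_0(t)=\max_{0\le X\le X_1}\big(tX-W_0(X)\big).
\]
For $t=T(X)$ we have $h_0'(t)=X=Ay$ and $\rr=\rho(X)$.

If $H$ is a function with $X=H'\in(0,A)$, expanding the quadratic around $\rho$ gives
\begin{equation}\label{factor}
R[H]=F_H\,\big(4XUV+(\theta^2-4X)F_H\big),\qquad F_H:=W_0(H')-tH'+H.
\end{equation}
On $(t_c,1)$ we have $F_H=H-h_0+O((H'-h_0')^2)$ locally. So $R[h_0]=0$, and \eqref{formal} determines the $h_k$ recursively. In particular,
\begin{equation}\label{h1}
h_1=\frac{(t(1-t)h_0'')^2}{4XUV}=\frac{T^2(1-T)^2}{4XUV\,T'^2},\qquad t=T(X).
\end{equation}

\subsection{Convexity and comparison}

\begin{lem}\label{lem:convex}
On $(0,1)$ we have $h,h',h''>0$ and $0<r<\rho(h')$, where $r=t-h/h'$. Moreover, $h\ge h_0$.
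\end{lem}

\begin{proof}
In the variables $w_i=-\log(1-u_i)$, the density in \eqref{dual} is proportional to
\[
\prod_i(1-e^{-w_i})^\ell e^{-(\alpha+1)w_i}\prod_{i<j}(e^{-w_i}-e^{-w_j})^2,
\]
which is log-concave on $\{0<w_1<\dots<w_m\}$. Marginals of log-concave functions are log-concave \cite{Pr73}, so $\log P$ is concave in $w=-\log(1-t)$. Thus $h/t=-\partial_w\log P$ is non-decreasing. With \eqref{at0}, this gives $h>0$, $W\ge0$ and $X=h'>0$. At an interior zero of $W$ we would have $th''=W'=0$, while the right-hand side of \eqref{P6} would be $\ell^2X^2>0$. Hence $0<r<t$.

Let $v=DX/(2X\sqrt{r(1-r)})$. Equation \eqref{P6} says that $v^2=X-g(r)$, and $Dr=(t-r)DX/X$. Differentiating, and using that $v$ is analytic and positive near $t=0$, we find
\[
Dv=\sqrt{r(1-r)}\,\Psi,\qquad\Psi=X-(t-r)g'(r).
\]
Suppose that $v$ has a first zero $t_0\in(0,1)$. Then $\Psi(t_0)\le0$, so $g'(r)>0$ and $\Psi'=-g'(r)<0$ at $t_0$. If $\Psi(t_0)=0$, then $v$ would be increasing just before $t_0$, which is impossible. So $\Psi(t_0)<0$, and $v$ becomes negative. As long as $v<0$, both $X$ and $r$ decrease, and so does $\Psi$, because $g$ is concave. Therefore $v$ decreases on all of $[t_0,1)$. This contradicts $v\to0$ as $t\to1$, which follows from \eqref{at1}.

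Thus $h''>0$, and $r$ increases to $\ell/\theta$. Since $g$ increases on $(0,\ell/\theta]$ and $g(r)<X$, we get $r<\rho(X)$. Regarded as a function of $X\in[0,X_1]$, $W=rX$ is the Legendre transform of $h$. We have shown that $W\le W_0$, and so $h\ge h_0$.
\end{proof}

We keep the notation $W(X)$ for this Legendre transform, and put $F(X)=W_0(X)-W(X)$. Then $F>0$ on $(0,X_1)$, $F(0)=F(X_1)=0$, and by \eqref{P6} and \eqref{factor},
\begin{equation}\label{Feq}
\Big(\frac{t(1-t)}{W''}\Big)^2=F\,\big(4XUV+(\theta^2-4X)F\big),\qquad t=W'(X).
\end{equation}

\begin{lem}[\textbf{Comparison principle}]\label{lem:comp}
Let $H\in C^2[t_1,1]$ with $0<H'<A$.
\begin{itemize}
\item[(a)] If $F_H>0$ and $R[H]>(t(1-t)H'')^2$ on $(t_1,1)$, and $h\le H$ at both ends, then $h\le H$.
\item[(b)] If $H''\ge0$ and $R[H]<(t(1-t)H'')^2$ on $(t_1,1)$, and $h\ge H$ at both ends, then $h\ge H$.
\end{itemize}
\end{lem}

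\begin{proof}
At a positive interior maximum of $h-H$ we have $H'=h'$, $H''\ge h''>0$ and $0<F_H<F_h$. By \eqref{factor}, $R[H]<R[h]\le(t(1-t)H'')^2$, a contradiction. At a negative interior minimum we have $F_H>F_h>0$ and $0\le H''\le h''$, so $R[H]>R[h]\ge(t(1-t)H'')^2$, again a contradiction.
\end{proof}

\section{Lower tail probabilities}\label{sec:lower}

\subsection{Local scales}
For $X=Ay\in(0,X_1]$, define
\begin{gather*}
\beta=\sqrt{B/A}\ge1,\qquad L=Ay(1-y),\qquad\Delta=T-\rho=X\rho',\qquad S=L\Delta,\\
\eta=\frac{1-T}{1-\rho}=1-\frac{X\rho}{UV}\in[0,1),\qquad\Sigma=\frac{T^2(1-\rho)^2}{4XUV\,T'^2},\qquad\ee=\frac\Sigma S.
\end{gather*}
Here $L$, $\Delta$ and $S$ are the natural local units for $X$, $t$ and $h$. These quantities are also regarded as functions of $t=T(X)$. By \eqref{h1}, $h_1=\eta^2\Sigma=\eta^2S\ee$.

\begin{lem}\label{lem:scales}
The following estimates hold on $(0,X_1]$.
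\begin{itemize}
\item[(a)] $T'\asymp\Delta/L$.
\item[(b)] $S\gtrsim\beta M^2y^2\sqrt{1-y}$ and $\Sigma\lesssim\beta(1-y)/y$, so that $\ee\lesssim\ve$. If $1-y\ge a>0$, the reverse bounds hold with constants depending only on $a$.
\item[(c)] $(\theta^2-4X)\rho(1-\rho)\le5V^2$, and hence $(\theta^2-4X)S\le5XUV$.
\item[(d)] $h_1\,dx\lesssim dy/y$.
\item[(e)] If $y\le\frac14$, then $dx\asymp dy/\beta$, $h_0\asymp S$ and $I\asymp M^2y^3$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $T'=\rho'(2+X\rho''/\rho')$ and $\Delta/L=\rho'A/U^2$. The upper bound follows from \eqref{rho}, and the lower bound is clear if $U^2\ge A/8$. Otherwise $X\ge7A/8$, and it suffices to show that $\rho''/\rho'\gtrsim U^{-2}$. If $V\ge2U$, use the term $(V-U)^2$ in \eqref{rho}. If $V\le2U$, then $\rho\le UV/X\le2/7$, and we use the other term.

(b) Note that $S=\frac{X^2U}A\cdot\frac{\rho(1-\rho)}V$, that $\frac{\rho(1-\rho)}V\asymp\frac{\ell^2V}{(\ell^2+V^2)^2}$, and that $B\ge V^2\ge B-X_1\ge n\ell/2$. If $\ell\ge m$, then $B\le2n\ell$ and $V\asymp\sqrt B$. If $\ell\le m$, then $V\gtrsim\ell$ and $\rho(1-\rho)/V\asymp\ell^2/V^3$. In both cases $\rho(1-\rho)/V$ is at least a constant times its value at $X=0$. Since $\ell^2+B\asymp(n+\ell)(m+\ell)$, we have
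\begin{equation}\label{kappa}
\kappa:=t_c(1-t_c)\asymp\frac{\ell^2B}{(\ell^2+B)^2}\asymp\frac{M^2B}{A^2},
\end{equation}
and the bound on $S$ follows. Next, $T(1-\rho)/\Delta=1-\rho+UV/X\asymp1+UV/X$, because $\rho\le UV/X$. By (a),
\begin{equation}\label{ratio}
\frac{T(1-\rho)}{T'}\asymp\frac{U^2(X+UV)}A,\qquad\Sigma\asymp\frac{U^3(X+UV)^2}{A^2XV}.
\end{equation}
The bound on $\Sigma$ follows from $U(X+UV)^2/V\le2(X^2+U^3V)\le4\beta A^2$. If $1-y\ge a$, then $U^2\ge aA$ and $V^2\ge aB$, which gives the reverse bounds.

(c) The left-hand side equals $\ell^2(1-\rho)+\alpha^2\rho$. Here $\ell^2(1-\rho)=\rho(U+V)^2\le4V^2$, and $\alpha^2\rho\le\alpha^2\ell/\theta\le\alpha\ell\le V^2$. For the second claim use $L\le U^2$.

(d) By \eqref{ratio} and $U\le V$,
\[
h_1\,dx=\frac{T(1-T)}{4XUV\,T'}\,dX\lesssim\frac{U(X+UV)}{AXV}\,dX\le\frac{X+U^2}{AX}\,dX=\frac{dy}y.
\]

(e) The function $\rho/(UV)$ is increasing and equals $1/X_1$ at $X_1$, so $\eta\ge1-X/X_1\ge\frac12$. Now \eqref{ratio} gives $dx\asymp dy/\beta$. Finally $h_0=X\Delta\asymp S$, and we integrate using (b).
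\end{proof}

We also need that these quantities vary slowly. Fix $X_*\in(0,X_1]$, mark values at $X_*$ by a star, and put $t_*=T(X_*)$. Since $L\le\min\{X,U^2\}$, each of $X,U,V,\rho,1-\rho,\Delta,L,\theta^2-4X$ is analytic in a complex disc $|X-X_*|\le cL_*$, where it equals its central value times $1+O(|X-X_*|/L_*)$. As $\rho'=\Delta/X$, we have $|T-t_*|\lesssim\Delta_*$ there. By Lemma~\ref{lem:scales}(a) and Cauchy's estimates, $T'$ has the same property as the listed functions on a smaller disc, and $T$ is invertible on that disc. In the variable $\tau=(t-t_*)/\Delta_*$, we conclude:
\begin{equation}\label{slow}
\begin{gathered}
\text{the listed functions, as well as $T,T',S,\Sigma,\ee,\ve$, are analytic in $|\tau|\le c$}\\
\text{and equal their values at $\tau=0$ times $1+O(|\tau|)$.}
\end{gathered}
\end{equation}

\subsection{An a priori bound}

\begin{lem}\label{lem:crude}
If $\ve\le c$, then $0\le f\lesssim\ve^{5/12}S$.
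\end{lem}

\begin{proof}
Let $\bar F(X)=\lambda\beta M^{7/6}(y(1-y))^{3/4}$. This function is concave, with $|\bar F''|\asymp\bar F/L^2$ and $|\bar F'|\lesssim\bar F/L$. We claim that $F\le\bar F$ if $\lambda$ is a large absolute constant.

If not, $F-\bar F$ has a positive maximum in $(0,X_1)$. At that point $t=W'=T-\bar F'$, so $t(1-t)\le T(1-T)+|\bar F'|$. Also $W''\ge T'+|\bar F''|$. Since $T'\asymp S/L^2$, equation \eqref{Feq} gives
\[
\bar F<F\le\frac1{4XUV}\Big(\frac{T(1-T)+|\bar F'|}{T'+|\bar F''|}\Big)^2\lesssim\frac\Sigma{(1+\bar F/S)^2}+\frac{L^2}{XUV}.
\]
The last term is at most $y(1-y)\le\bar F/\lambda$ and can be absorbed. Hence $\bar F(1+\bar F/S)^2\lesssim\beta(1-y)/y$. If $y\ge\frac12M^{-2/3}$, however, then $\bar F\gtrsim\lambda\beta(1-y)/y$. If $y\le\frac12M^{-2/3}$, then Lemma~\ref{lem:scales}(b) gives $\bar F^3/S^2\asymp\lambda^3\beta M^{-1/2}y^{-7/4}\ge\lambda^3\beta/y$. Both cases are impossible for large $\lambda$, and the claim follows.

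Now fix $X_*$ with $\ve_*\le1$. Then $M^2y_*^3\gtrsim1$, and
\[
\bar F_*/S_*\lesssim(M^2y_*^3)^{-5/12}(1-y_*)^{1/4}\le\ve_*^{5/12}.
\]
Put $a=(X-X_*)/L_*$. Concavity gives $\bar F(X)\le\bar F_*(1+C|a|)$. By \eqref{slow} and the convexity of $W_0$,
\[
t_*X-W_0(X)\le h_0(t_*)-cS_*\min\{a^2,|a|\}.
\]
Since $h(t_*)=\max_X(t_*X-W_0+F)$, we obtain $f(t_*)\lesssim\bar F_*$ once $\ve_*$ is small.
\end{proof}

\subsection{Barriers to all orders}

\begin{prop}\label{prop:h}
On $(t_c,1]$ we have $|h_k|\le C_kh_1\ve^{k-1}$ for $k\ge1$. For each $K\ge1$ there is $c_K>0$ such that
\[
|h-h_0-\dots-h_K|\le C_Kh_1\ve^K\qquad\text{whenever }\ve\le c_K.
\]
\end{prop}

\begin{proof}
\emph{Step 1: local form of the equation.} Fix $t_*\in(t_c,1]$, and let $\hat\eta(\tau)=(1-t)/(1-\rho_*)$. This is an affine function of $\tau$ with coefficients bounded by one. Write $H=h_0+S_*\hat\eta^2u(\tau)$, and denote $\tau$-derivatives by dots. With $\tilde u=2\dot{\hat\eta}u+\hat\eta\dot u$, we have
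\[
H'=h_0'+L_*\hat\eta\tilde u,\qquad H''=h_0''+\frac{L_*}{\Delta_*}\frac{d^2}{d\tau^2}(\hat\eta^2u).
\]
Taylor's formula for $W_0$ gives
\[
F_H=S_*\hat\eta^2(u+\mathcal B),\qquad\mathcal B=\tilde u^2\,\frac{L_*}{\Delta_*}\int_0^1(1-a)\,T'(h_0'+aL_*\hat\eta\tilde u)\,da.
\]
Let $\mathcal D$ be the second factor of $R[H]$ in \eqref{factor}. By \eqref{slow} and Lemma~\ref{lem:scales}(c), $\mathcal D=4X_*U_*V_*(1+O(|\tau|+|u|+|\dot u|))$. Therefore
\begin{equation}\label{local}
\frac{R[H]-\hbar(t(1-t)H'')^2}{S_*\hat\eta^2\mathcal D}=u+\mathcal B-\hbar\,\ee_*\mathcal A,\qquad\mathcal A=\frac{t^2}{t_*^2}\,(T_*'H'')^2\,\frac{4X_*U_*V_*}{\mathcal D}.
\end{equation}
As functions of $(\tau,u,\dot u,\ddot u)$, both $\mathcal A$ and $\mathcal B$ are analytic and bounded by $C$ on a polydisc of radius $c$ about the origin. Moreover, $\mathcal B$ vanishes to second order at $u=\dot u=0$.

The equation $u+\mathcal B=z\mathcal A$ thus has a unique formal solution $\sum_{k\ge1}z^ku_k(\tau)$. By induction and Cauchy's estimates, $u_k$ and its first two derivatives are $O_k(1)$ near $\tau=0$. Comparison with \eqref{formal} shows that $h_k=S_*\hat\eta^2\ee_*^ku_k$. Setting $\tau=0$ proves the first assertion. In view of that assertion, it suffices to prove the second for large $K$.

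\emph{Step 2: barriers.} Put
\[
H_\pm=h_0+\dots+h_K\pm\lambda h_1\ve^K,\qquad\Pi=\lambda\,\ee\,\ve^K.
\]
In local form, $H_\pm$ corresponds to $u=\sum_{k\le K}\ee_*^ku_k\pm\Pi_*\psi(\tau)$, where $\psi(0)=1$ and $\dot\psi(0),\ddot\psi(0)=O_K(1)$ by \eqref{slow}. If $\ve_*$ and $\Pi_*$ are small, the right-hand side of \eqref{local} at $\tau=0$, $\hbar=1$ is
\[
\pm\Pi_*\big(1+O_K(\Pi_*+\ee_*)\big)+O_K(\ee_*^{K+1}).
\]
Recall that $\ee\lesssim\ve$. So there are $a_K,\lambda_K>0$ with the following property. If $\lambda\ge\lambda_K$, then at every $t<1$ with $\ve,\Pi\le a_K$, the functions $H_+$ and $H_-$ satisfy the pointwise hypotheses of Lemma~\ref{lem:comp}(a) and (b), respectively. Here $0<H_\pm'<A$ and $H_\pm''>0$ follow from the formulas in Step 1, and $F_{H_+}>0$ follows from $R[H_+]>0$ and $\mathcal D>0$.

\emph{Step 3: boundary values.} We have $L\,\partial_X\log\ve\le-\frac12$, while $|L\,\partial_X\log\ee|\le C$ by \eqref{slow}. Hence $\ve$ is decreasing, and so is $\Pi$ if $K$ is large. Let $\ve_1$ be small in terms of $K$, and put $c_K=\ve_1/2$. We may assume that $\ve(1)\le c_K$, as otherwise there is nothing to prove. Define $t_1$ by $\ve(t_1)=\ve_1$.

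Since $\ve$ at least halves between $t_1$ and $1$, \eqref{slow} gives $1-t_1\gtrsim\Delta(t_1)$, that is, $\eta(t_1)\gtrsim1$. By Lemma~\ref{lem:crude} and Step 1,
\[
|h-h_0-\dots-h_K|\le C_K'\ve_1^{5/12}\eta^2S\qquad\text{at }t_1,
\]
with $C_K'\ge1$ independent of $\ve_1$. Choose $\lambda$ so that $\Pi(t_1)=C_K'\ve_1^{5/12}$. As $\lambda h_1\ve^K=\Pi\eta^2S$, we get $H_-\le h\le H_+$ at $t_1$. At $t=1$ all three functions equal $nm$. For small $\ve_1$ we have $\ve,\Pi\le a_K$ on $[t_1,1]$ and $\lambda\gtrsim\ve_1^{-K-7/12}$, so that $\lambda\ge\lambda_K$. Lemma~\ref{lem:comp} now gives $H_-\le h\le H_+$ on $[t_1,1]$.

It remains to bound $\lambda$. At $t_1$, either $y\le\frac12$ or $\sqrt{1-y}\ge\ve_1/8$. By the reverse bounds in Lemma~\ref{lem:scales}(b), $\ee(t_1)$ is bounded below in terms of $\ve_1$ alone. Hence $\lambda\le C_K$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:bound} and~\ref{thm:lower}}
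We first evaluate two integrals.

\begin{lem}\label{lem:int}
Let $\mathsf M=\dfrac{nm\ell\theta}{(n+m)(n+\ell)(m+\ell)}\in[M/4,M]$. Then $\mathcal L(1)=\zeta'(-1)-\frac1{12}\log\mathsf M$, and
\[
\int_t^1h_1\,dx=\mathcal L(t)-\mathcal L(1),\qquad\int_0^1f\,dx=-\mathcal L(1)-\mathcal R.
\]
\end{lem}

\begin{proof}
Use $r=\rr$ as the variable, and put $\mathcal P=(\ell^2-\theta^2r^2)(\theta^2(1-r)^2-\alpha^2)$. By \eqref{req},
\[
e^x=\frac{r^2(\theta^2(1-r)^2-\alpha^2)}{(1-r)^2(\ell^2-\theta^2r^2)},\qquad\frac{dx}{dr}=\frac{2\mathcal N}{r(1-r)\mathcal P}.
\]
Direct expansion gives $\mathcal N-\mathcal P=4\theta^2r^2(1-r)^2g$ and $\mathcal N'=-12\theta^2r^2(1-r)^2g'$. In particular, $\mathcal N$ decreases to $\mathcal N(\ell/\theta)=4nm\ell^2(n+m)/\theta>0$, which yields $\mathcal L(1)$. In \eqref{h1} we have $X=g$, $UV=r(1-r)g'$ and $t(1-t)h_0''=g'\,dr/dx$. Therefore
\[
h_1\,dx=\frac{g'\mathcal P}{8g\mathcal N}\,dr=\Big(\frac{g'}{8g}+\frac{\mathcal N'}{24\mathcal N}\Big)dr=-d\mathcal L.
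\]

For the second integral, note that
\[
\int_0^1f\,dx=-\log\mathcal Z(1)-\int_0^1(h_0-nmt)\,dx.
\]
Let $\sum\pm$ denote the signed sum over the seven arguments in the definition of $\mathcal R$. Then $\sum\pm k=\sum\pm k^2=0$, and \eqref{macmahon} becomes $\log\mathcal Z(1)=\frac12\sum\pm k^2\log k+\mathcal L(1)+\mathcal R$. It follows that
\[
\Xi:=\int_0^1f\,dx+\mathcal L(1)+\mathcal R
\]
is homogeneous of degree two in $(n,m,\ell)$. Multiply $(n,m,\ell)$ by an integer $N\to\infty$, and fix $t\in(t_c,1)$. By Proposition~\ref{prop:h}, $f(t)$ and $\int_t^1f\,dx$ stay bounded. Since $h/t$ is non-decreasing, $0\le\int_0^tf\,dx\le h(t)/(1-t)$. Dividing by $N^2$, we find $0\le\Xi\le h_0(t)/(1-t)$ for the original parameters. Letting $t\downarrow t_c$ gives $\Xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We have $\log P+I=-\int_0^tf\,dx$, and $f\ge0$ by Lemma~\ref{lem:convex}. By Lemma~\ref{lem:int}, the limit of $e^IP$ as $t\to1$ is $\mathsf M^{-1/12}e^{\zeta'(-1)+\mathcal R}$.
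\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Lemma~\ref{lem:int} gives the exact formula
\[
\log P=-I+\mathcal L+\mathcal R+\int_t^1(f-h_1)\,dx.
\]
Since $y^3\ve$ is decreasing, Lemma~\ref{lem:scales}(d) implies $\int_t^1h_1\ve^K\,dx\lesssim\ve(t)^K$. If $\ve(t)\le c_K$, then \eqref{lowerK} follows from Proposition~\ref{prop:h}.

If $\ve(t)>c_K$, let $t_2$ be the point where $\ve=c_K$, or $t_2=1$ if there is none. On $[t,t_2]$ we have $|h_k|\le C_Kh_1\ve^K$ for $1\le k\le K$. So it suffices to show that $\int_t^{t_2}f\,dx\le C_K$. For $M^2\le64/c_K$, this follows from Lemma~\ref{lem:int}. Otherwise $y_2=y(t_2)\le\frac14$ and $M^2y_2^3\le1/c_K$. Proposition~\ref{prop:h} and Lemma~\ref{lem:scales}(b),(e) then give $h(t_2)\le C_K\beta M^2y_2^2$ and
\[
\int_t^{t_2}f\,dx\le h(t_2)\int_{t_c}^{t_2}dx\le C_KM^2y_2^3\le C_K.
\]
This proves \eqref{lowerK}. Finally, $\ve\asymp1/I$ if $y\le\frac14$, and $\ve\le64/M^2$ otherwise. The case $K=1$ gives \eqref{lower1}.
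\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The quantities $I$, $\mathcal L$ and $\int_t^1h_k\,dx$ make sense for real $n,m,\ell>0$ and are symmetric in $n,m$. They are real-analytic where $t_c<t<1$, because $t_c$ and $\rr$ are simple roots and $h_k/(1-t)^2$ is regular at $t=1$. When $(n,m,\ell)$ is multiplied by $N$, they become $N^2I$, $\mathcal L-\frac1{12}\log N$ and $N^{2-2k}\int_t^1h_k\,dx$. On the compact set, $N^2\ve$ is bounded. Apply \eqref{lowerK} with $(n,m,\ell)=N(\gamma+\mathsf n/N,1,\delta)$, insert the expansion of $\mathfrak b$, and expand in powers of $\mathsf n/N$.
\end{proof}

\section{Upper tail probabilities}\label{sec:upper}

In this section $0<t<t_c$ and $Q=Q(t)=\theta^2(t_c-t)(t_+-t)$. Note that $\theta^2(t_+-t_c)=4\sqrt{AB}$. Put
\[
\nu=\frac{t(1-t)}{t_c-t},\qquad\nu_+=\frac{t(1-t)}{t_+-t},\qquad\varkappa=\frac{1+\nu}{\sqrt Q},\qquad w=\frac{\nu\varkappa}{\sqrt Q}.
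\]
Then $t\le\nu_+\le\nu$, $D\log Q=-\nu-\nu_+$ and $D\nu=\nu(1-2t+\nu)$, with the same formula for $\nu_+$. In particular $\nu$, $\varkappa$ and $w$ are increasing. We compare $h$ with
\begin{equation}\label{htilde}
\tilde h=\frac{\sqrt{AB}\,t(1-t)}{2\pi Q}\,e^{-J}=\frac\nu{8\pi}\,\frac{t_+-t_c}{t_+-t}\,e^{-J}.
\end{equation}

\begin{lem}\label{lem:up}
We have
\[
\frac\nu{\sqrt Q}\le\frac1J,\qquad\frac1{8J}\le\varkappa\le\frac3J+\frac2\ell,\qquad\int_0^t\nu\varkappa\,dx\le2\varkappa(t),\qquad\lim_{t\to0}\log\frac h{\tilde h}=O\Big(\frac1M\Big).
\]
\end{lem}

\begin{proof}
For $t\le u\le t_c$ we have $\sqrt{Q(u)/Q(t)}\le(1-u)/(1-t)$, which gives $J\le\sqrt Q/\nu$. For $0\le u-t\le\min\{t,(t_c-t)/2\}$ we have $Q(u)\ge Q(t)/4$ and $u(1-u)\le2t(1-t)$, which gives $J\ge1/(8\varkappa)$. If $\nu\ge\frac12$, then $\varkappa\le3/J$. If $\nu<\frac12$, then $t/t_c\le\nu<\frac12$, so $\sqrt Q\ge\ell/2$. The integral equals $\int_0^t\varkappa(u)(t_c-u)^{-1}du$, and its bound holds because $\varkappa(u)\sqrt{t_c-u}$ is increasing.

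For the limit, write $\sqrt Q\,dx=\big(\frac{\ell^2}t+\frac{\alpha^2}{1-t}-\theta^2\big)\frac{dt}{\sqrt Q}$. With $E=\theta^2+\ell^2-\alpha^2$, integration gives
\[
J=\ell\operatorname{arcosh}\frac{2\ell^2/t-E}{4\sqrt{AB}}+\alpha\operatorname{arcosh}\frac{2\theta^2-E-2\alpha^2/(1-t)}{4\sqrt{AB}}-\theta\operatorname{arcosh}\frac{E-2\theta^2t}{4\sqrt{AB}}.
\]
As $t\to0$, the three inverse cosines are $\log\frac{\ell^2}{t\sqrt{AB}}$, $\frac12\log\frac BA$ and $\frac12\log\frac{(n+\ell)(m+\ell)}{nm}$, up to $o(1)$. Hence
\begin{equation}\label{J0}
e^{-J}\sim\frac{(n+\ell)^{n+\ell}(m+\ell)^{m+\ell}}{n^nm^m\ell^{2\ell}}\,t^\ell.
\end{equation}
Now apply Stirling's formula to \eqref{at0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{Step 1: a first-order equation.} Let $p=D\log h$. Then $r=t-t(1-t)/p$ and $X=h'=hp/(t(1-t))$. By \eqref{P6} and Lemma~\ref{lem:convex},
\begin{equation}\label{logX}
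D\log X=\sqrt{Q(r)+4Xr(1-r)}.
\end{equation}
For a positive function $\phi$, define
\[
\mathcal E[\phi]=D\log\phi+\phi-(1-2t)-\sqrt{Q\big(t-t(1-t)/\phi\big)}.
\]
The part of $\mathcal E$ without derivative is increasing in $\phi$, with slope at least one. Since $Xr(1-r)\le Xt(1-r)=h(p+t)$, equation \eqref{logX} gives
\begin{equation}\label{Ep}
0\le\mathcal E[p]\le2h(p+1)/\sqrt Q.
\end{equation}
Next, $\tilde p:=D\log\tilde h=\sqrt Q(1+b)$, where $b=(1-2t+\nu+\nu_+)/\sqrt Q$. We have $0<b\le2\varkappa$ and $|Db|\lesssim\nu\varkappa$. Moreover,
\[
\sqrt{Q\big(t-t(1-t)/\tilde p\big)}=\sqrt Q\sqrt{(1+\nu/\tilde p)(1+\nu_+/\tilde p)}=\sqrt Q+\frac{\nu+\nu_+}{2(1+b)}+O\Big(\frac{\nu^2}{\sqrt Q}\Big).
\]
Therefore
\[
\mathcal E[\tilde p]=\frac{Db}{1+b}+\frac{(\nu+\nu_+)b}{2(1+b)}+O\Big(\frac{\nu^2}{\sqrt Q}\Big)=O(\nu\varkappa).
\]

\emph{Step 2: barriers.} Let $p_\pm=\tilde p\,e^{\pm\lambda w}$. We take $\lambda$ large, and then work in the region $J\ge J_0$ with $J_0$ large. There $\varkappa\le3$ and $\lambda w\le3\lambda/J\le1$. Since $w$ is increasing and $\tilde pw\ge\nu\varkappa$,
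\[
\pm\mathcal E[p_\pm]\ge(\lambda/2-C)\,\nu\varkappa.
\]
The functions $p$ and $p_\pm$ all tend to $\ell+1$ as $t\to0$. By \eqref{Ep}, $\log(p/p_-)$ is increasing wherever it is negative. Hence $p\ge p_-$.

By \eqref{at0} and \eqref{J0}, the inequality $h\le\nu e^{-J/2}$ holds near $t=0$. Consider the largest initial interval within $\{J\ge J_0\}$ on which it holds. At points of this interval where $p\le2p_+$, \eqref{Ep} and Lemma~\ref{lem:up} give $\mathcal E[p]\lesssim\nu e^{-J/2}\lesssim\nu\varkappa$, with constants independent of $\lambda$. So $\log(p/p_+)$ is decreasing wherever it lies in $(0,\log2]$, and thus $p\le p_+$. Consequently $|p-\tilde p|\lesssim\nu\varkappa$. Integration with Lemma~\ref{lem:up} yields
\begin{equation}\label{hup}
h=\tilde h\,e^{O(\varkappa+1/M)},\qquad p=\sqrt Q+O(1+\nu).
\end{equation}
By \eqref{htilde}, $h\le C\nu e^{-J}\le\frac12\nu e^{-J/2}$ if $J_0$ is large. The interval is therefore all of $\{J\ge J_0\}$.

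\emph{Step 3: integration.} For $J\ge J_0$, the bounds $p_-\le p\le p_+$ give
\[
D\Big(\frac h{\sqrt Q}\Big)=h\,\frac{p+(\nu+\nu_+)/2}{\sqrt Q}=h\,e^{O(\varkappa)}.
\]
As $\varkappa$ is increasing, it follows that
\[
-\log P=\int_0^th\,dx=\frac{\tilde h}{\sqrt Q}\,e^{O(1/J+1/M)}\lesssim e^{-J}.
\]
Since $1-P=-(1+O(e^{-J}))\log P$, the theorem holds for $J\ge J_0$.

\emph{Step 4: the range $J\le J_0$.} It suffices to show that $\tilde h/\sqrt Q\asymp1/J$ in this range. Indeed, Step 3 then gives $1-P\asymp1$ at $J=J_0$, hence for all $J\le J_0$ by monotonicity, and the error $O(1+|\log J|)$ is $O(1/J)$.

From $\sqrt{Q(u)}\ge\ell(1-u/t_c)$ we get $J\ge\log(t_c/t)-1$. So $\nu\ge t/t_c\gtrsim1$, and Lemma~\ref{lem:up} gives $\nu/\sqrt Q\asymp1/J$. In particular $\theta(t_c-t)\le\sqrt Q\lesssim\nu$, whence $\theta(t_c-t)^2\lesssim\kappa+(t_c-t)$. On the other hand, $A\ge\theta/2$ and Lemma~\ref{lem:scales}(c) give $\theta(t_+-t_c)\ge2$ and $\theta(t_+-t_c)^2\ge8B/\theta^2\ge\kappa$. Thus $t_c-t\lesssim t_+-t_c$, and the claim follows from \eqref{htilde}.
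\end{proof}

\section{The Tracy--Widom regime}\label{sec:TW}

\subsection{Rescaling}
The hypothesis of Theorem~\ref{thm:TW} allows us to assume that $M$ is large. With $\kappa$ as in \eqref{kappa}, define
\[
\sigma=\Big(\frac{\kappa^2}{\sqrt{AB}}\Big)^{1/3},\qquad\mu=\frac\kappa{A\sigma^2}=\frac{\beta\sigma}\kappa\asymp M^{-2/3}.
\]
We rescale by
\[
t=t_c+\sigma\xi,\quad X=A\mu\chi,\quad h=\frac\kappa\sigma\mathsf h(\xi),\quad f=\frac\kappa\sigma\mathsf f(\xi),\quad F=\frac\kappa\sigma\Phi(\chi),\quad W_0=t_cX+\frac\kappa\sigma\mathsf w(\chi).
\]
Then $\mathsf h(\xi)=\max_\chi(\xi\chi-\mathsf w+\Phi)$, where the function being maximised is concave. We have $\mathsf w(0)=\mathsf w'(0)=0$. By \eqref{rho} and Lemma~\ref{lem:scales}(c),
\begin{equation}\label{small}
\Big|\frac{t(1-t)}\kappa-1\Big|\le\mu|\xi|,\qquad\theta^2\sigma\le5\mu\sqrt{AB},\qquad\mathsf w''=2+O(\mu\chi)\quad\text{for }\mu\chi\le\tfrac14.
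\end{equation}
Equation \eqref{Feq} becomes
\begin{equation}\label{Phieq}
\Phi''=\mathsf w''-\frac{1+\mathsf e}{2\sqrt{\chi\Phi}},\qquad1+\mathsf e=\frac{t(1-t)}\kappa\Big(\frac{UV}{\sqrt{AB}}+\frac{(\theta^2-4X)\sigma\Phi}{4\sqrt{AB}\,\chi}\Big)^{-1/2},
\end{equation}
where $\xi=\mathsf w'-\Phi'$. For $\mu\chi\le\frac14$, \eqref{small} implies
\begin{equation}\label{ebound}
-C\mu\big(\chi+|\xi|+\Phi/\chi\big)\le\mathsf e\le C\mu\big(\chi+|\xi|\big).
\end{equation}

We use the following standard facts about $u=u_{\rm HM}$, see \cite{HM80,BBD08}. One has $u>0$ and $u'<0$. As $z\to+\infty$, $u=\operatorname{Ai}(z)(1+O(e^{-z}))$. As $z\to-\infty$, $u=\sqrt{-z/2}\,(1+O(|z|^{-3}))$. Both expansions can be differentiated.

Let $\mathsf h_\infty(\xi)=\int_{-\xi}^\infty u^2$, so that $\log\TW(s)=-\int_{-\infty}^{-s}\mathsf h_\infty$. This function is convex. Write its Legendre transform as $\chi^2-\Phi_\infty(\chi)$. The identity $\int_z^\infty u^2=u'^2-zu^2-u^4$ shows that $\Phi_\infty=u'(-\xi)^2$ when $\chi=u(-\xi)^2$. Hence
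\begin{equation}\label{Phiinf}
\Phi_\infty'=2\chi-\xi,\qquad\Phi_\infty''=2-\frac1{2\sqrt{\chi\Phi_\infty}}.
\end{equation}
For $\chi\ge1$ we have $\Phi_\infty\asymp1/\chi$ and $|\Phi_\infty'|\lesssim1$. For $\chi\le1$ we have $1\lesssim\Phi_\infty/\chi\lesssim\log(2/\chi)$ and $|\Phi_\infty'|\lesssim\log(2/\chi)$. Finally, put $\mathsf f_\infty=\mathsf h_\infty-\frac14\max\{\xi,0\}^2$. For $\xi\ge0$ we have $\mathsf f_\infty=O((1+\xi)^{-1})$ and $\mathsf f_\infty'=O((1+\xi)^{-2})$.

\subsection{Comparison with Painlev\'e II}

\begin{lem}\label{lem:TW}
There is $c_1>0$ such that $\mathsf f(\xi)=\mathsf f_\infty(\xi)+O(\mu)$ for $|\xi|\le c_1/\mu$.
\end{lem}

\begin{proof}
Let $\phi=\sqrt{\chi/(1+\chi)}$. This function is concave, with $|\phi''|\asymp\chi^{-3/2}$ on $(0,1]$. We first prove that
\begin{equation}\label{Phiclose}
|\Phi-\Phi_\infty|\le\lambda\mu\phi\qquad\text{on }[0,c_0/\mu],
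\end{equation}
choosing $c_0$ small, then $\lambda$ large, and then $M$ so large that $\lambda\mu\le1$. Both sides vanish at $\chi=0$. At $\chi=c_0/\mu$ we have $y=c_0$. There Legendre duality, Proposition~\ref{prop:h} and Lemma~\ref{lem:scales}(b) give $F(X)\le f(T(X))\le2h_1\lesssim\beta/c_0$. So $\Phi,\Phi_\infty\lesssim\mu/c_0$, and \eqref{Phiclose} holds at that end too.

Suppose that $\pm(\Phi-\Phi_\infty)-\lambda\mu\phi$ has a positive interior maximum. At that point $\Phi'=\Phi_\infty'\pm\lambda\mu\phi'$, so $|\xi|\lesssim\chi+\chi^{-1/2}$. For the lower sign we also have $\Phi<\Phi_\infty$. In both cases, \eqref{ebound} gives $\pm\mathsf e\le C\mu(\chi+\chi^{-1/2})$. Put $\varrho=\sqrt{\Phi_\infty/\Phi}$. By \eqref{Phieq} and \eqref{Phiinf}, the second derivative test gives
\[
\pm\big(1-(1+\mathsf e)\varrho\big)+2\lambda\mu|\phi''|\sqrt{\chi\Phi_\infty}\le C\mu\chi.
\]
Here $\pm(1-\varrho)\gtrsim\min\{1,\lambda\mu\phi/\Phi_\infty\}$. For the lower sign we may replace $\varrho$ by $\min\{\varrho,2\}$, since $1+\mathsf e>0$. Thus
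\[
\min\{1,\lambda\mu\phi/\Phi_\infty\}+\lambda\mu|\phi''|\sqrt{\chi\Phi_\infty}\lesssim\mu(\chi+\chi^{-1/2}),
\]
with a constant independent of $c_0$ and $\lambda$. For $\chi\le1$ the second term is $\gtrsim\lambda\mu\chi^{-1/2}$. For $1\le\chi\le c_0/\mu$ the first term is $\gtrsim\min\{1,\lambda\mu\chi\}$. Either way we reach a contradiction, and \eqref{Phiclose} follows. In particular, $\Phi,\Phi_\infty\lesssim1/(1+\chi)$ on $[0,c_0/\mu]$.

If $\xi\le0$, the concave functions $\xi\chi-\mathsf w+\Phi$ and $\xi\chi-\chi^2+\Phi_\infty$ attain their maxima at bounded $\chi$, where they differ by $O(\mu)$. If $0\le\xi\le c_1/\mu$, define $\chi_0$ by $\mathsf w'(\chi_0)=\xi$, so that $2\chi_0=\xi+O(\mu\xi^2)$. By concavity we may restrict to $\chi-\chi_0=O(1)$, and then
\[
\mathsf f(\xi)=\max_\chi\Big[\Phi-\big(1+O(\mu(1+\xi))\big)(\chi-\chi_0)^2\Big],\qquad\mathsf f_\infty(2\chi_0)=\max_\chi\big[\Phi_\infty-(\chi-\chi_0)^2\big].
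\]
Both maximisers satisfy $(\chi-\chi_0)^2\lesssim1/(1+\xi)$, so the maxima differ by $O(\mu)$. The bound on $\mathsf f_\infty'$ gives $\mathsf f_\infty(2\chi_0)=\mathsf f_\infty(\xi)+O(\mu)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:TW}}
Suppose first that $z:=-\xi\in[0,c_1/\mu]$. Here $\mathsf h=\mathsf f$, and we must convert the absolute error in Lemma~\ref{lem:TW} into a relative one. Primes denote $\xi$-derivatives. By \eqref{small},
\[
\Omega:=-J'=\frac{\sigma\sqrt Q}{t(1-t)}=2\sqrt z\,(1+O(\mu z)),\qquad\Omega'=-z^{-1/2}(1+O(\mu z)).
\]
Hence $s=z(1+O(\mu z))$ and $ds/dz=1+O(\mu z)$.

Let $\mathsf p=\mathsf h'/\mathsf h$ and $\mathsf b=\mathsf p-\Omega$. For $z\ge z_0$, a large constant, \eqref{hup} gives $\mathsf b=O(1/z)$ and $\mathsf h\lesssim e^{-z}$. Equation \eqref{logX} reads
\[
\mathsf p+\frac{\mathsf p'}{\mathsf p}=\sqrt{\Omega^2+4\big(1/\mathsf p+\mathsf h\mathsf p\big)(1+O(\mu z))}.
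\]
The square root exceeds $\Omega$ by $O(1/z)$. Subtract $\Omega$ from both sides and multiply by $\mathsf p$. Then replace $\Omega$ by $2\sqrt z$, and $\mathsf h$ by $\mathsf h_\infty$ using Lemma~\ref{lem:TW}. We find
\[
\mathsf b'=\mathcal G(z,\mathsf b)+O(\mu\sqrt z),
\]
where
\[
\mathcal G(z,\mathsf b)=z^{-1/2}+\mathsf q\Big(2\sqrt{z+1/\mathsf q+\mathsf h_\infty\mathsf q}-\mathsf q\Big),\qquad\mathsf q=2\sqrt z+\mathsf b.
\]
By \eqref{Phiinf}, the function $\mathsf b_\infty=\mathsf h_\infty'/\mathsf h_\infty-2\sqrt z=O(1/z)$ solves $\mathsf b_\infty'=\mathcal G(z,\mathsf b_\infty)$ exactly. For $\mathsf b=O(1/z)$ and $z\ge z_0$ we have $\partial_{\mathsf b}\mathcal G\le-\sqrt z$. So $|\mathsf b-\mathsf b_\infty|$ decreases in $\xi$ wherever it exceeds $C\mu$. It is $O(\mu)$ at $\xi=-c_1/\mu$, and is therefore $O(\mu)$ for all $z_0\le z\le c_1/\mu$.

Now $(\log\mathsf h+J)'=\mathsf b$, while $\Upsilon(z)=\log\mathsf h_\infty(-z)+\frac43z^{3/2}$ has $\xi$-derivative $\mathsf b_\infty$. We use Lemma~\ref{lem:TW} for $z\le z_0$ and integrate beyond $z_0$. This gives
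\[
\log\mathsf h+J=\Upsilon(z)+O(\mu(1+z))=\Upsilon(s)+O(\mu(1+s)).
\]
Since $J=\frac43s^{3/2}$, this means that $h\,dx=\mathsf h_\infty(-s)(1+O(\mu(1+s)))\,|ds|$ for $0\le s\le s_1:=c_1/(2\mu)$, provided $c_1$ is small. By Theorem~\ref{thm:upper}, the region $s>s_1$ contributes $O(e^{-\frac43s_1^{3/2}})$ to $-\log P$, which is negligible when $s\le s_1/2$. As $\mathsf h_\infty(-s)$ decays faster than exponentially, integration gives
\begin{equation}\label{logP}
\log P=\big(1+O(\mu(1+s))\big)\log\TW(s),\qquad0\le s\le s_1/2.
\end{equation}
Both assertions of the theorem follow for $s\ge0$.

Finally, let $0\le\xi\le c_1/\mu$. By \eqref{small}, $I=\frac{\xi^3}{12}(1+O(\mu\xi))$, so $|s|=\xi(1+O(\mu\xi))$. Use \eqref{logP} at $s=0$, Lemma~\ref{lem:TW} and the decay of $\mathsf f_\infty$ to obtain
\[
\log P=\log P(t_c)-I-\int_{t_c}^tf\,dx=\log\TW(0)-\frac{|s|^3}{12}-\int_0^{|s|}\mathsf f_\infty\,d\xi+O(\mu(1+|s|)).
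\]
The right-hand side equals $\log\TW(s)+O(\mu(1+|s|))$, which is the first assertion for $s\le0$. The second follows from it, because $1-\TW(s)\ge1-\TW(0)>0$. Since $s$ is monotone in $t$, the two ranges considered contain $\{1+|s|\le cM^{2/3}\}$ for small $c$. \qed

\begin{thebibliography}{99}

\bibitem{BBD08} J. Baik, R. Buckingham and J. DiFranco, \emph{Asymptotics of Tracy--Widom distributions and the total integral of a Painlev\'e II function}, Comm. Math. Phys. \textbf{280} (2008), 463--497.

\bibitem{BDMMZ01} J. Baik, P. Deift, K. T.-R. McLaughlin, P. Miller and X. Zhou, \emph{Optimal tail estimates for directed last passage site percolation with geometric random variables}, Adv. Theor. Math. Phys. \textbf{5} (2001), 1207--1250.

\bibitem{BBBK24} J. Baslingker, R. Basu, S. Bhattacharjee and M. Krishnapur, \emph{Optimal tail estimates in $\beta$-ensembles and applications to last passage percolation}, arXiv:2405.12215.

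\bibitem{BG13} G. Borot and A. Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in the one-cut regime}, Comm. Math. Phys. \textbf{317} (2013), 447--483.

\bibitem{BCMS} S.-S. Byun, C. Charlier, P. Moreillon and N. Simm, \emph{Precise large deviations in geometric last passage percolation}, arXiv:2510.17470.

\bibitem{BJS26} S.-S. Byun, Y.-G. Jung and N. Simm, \emph{Inhomogeneous geometric last passage percolation and the $q$-deformed Jacobi unitary ensemble}, arXiv:2610.38646.

\bibitem{CG21} C. Charlier and R. Gharakhloo, \emph{Asymptotics of Hankel determinants with a Laguerre-type or Jacobi-type potential and Fisher--Hartwig singularities}, Adv. Math. \textbf{383} (2021), 107672.

\bibitem{CZ10} Y. Chen and L. Zhang, \emph{Painlev\'e VI and the unitary Jacobi ensembles}, Stud. Appl. Math. \textbf{125} (2010), 91--112; arXiv:0911.5636.

\bibitem{CH} I. Corwin and M. Hegde, \emph{The lower tail of $q$-pushTASEP}, arXiv:2212.06806.

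\bibitem{DIK08} P. Deift, A. Its and I. Krasovsky, \emph{Asymptotics of the Airy-kernel determinant}, Comm. Math. Phys. \textbf{278} (2008), 643--678.

\bibitem{DGLM26} G. Didier, A. Gkogkou, J. Lopez Santander and K. D. T.-R. McLaughlin, \emph{On the asymptotic distribution of the largest eigenvalue of unbalanced complex Jacobi ensembles}, arXiv:2611.00577.

\bibitem{EKS16} P. Eichelsbacher, T. Kriecherbauer and K. Sch\"uler, \emph{Precise deviations results for the maxima of some determinantal point processes: the upper tail}, arXiv:1603.04328.

\bibitem{Fo12} P. J. Forrester, \emph{Large deviation eigenvalue density for the soft edge Laguerre and Jacobi $\beta$-ensembles}, J. Phys. A \textbf{45} (2012), 145201.

\bibitem{HS99} L. Haine and J.-P. Semengue, \emph{The Jacobi polynomial ensemble and the Painlev\'e VI equation}, J. Math. Phys. \textbf{40} (1999), 2117--2134.

\bibitem{HM80} S. P. Hastings and J. B. McLeod, \emph{A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation}, Arch. Rational Mech. Anal. \textbf{73} (1980), 31--51.

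\bibitem{Joh00} K. Johansson, \emph{Shape fluctuations and random matrices}, Comm. Math. Phys. \textbf{209} (2000), 437--476.

\bibitem{Jo08} I. M. Johnstone, \emph{Multivariate analysis and Jacobi ensembles: largest eigenvalue, Tracy--Widom limits and rates of convergence}, Ann. Statist. \textbf{36} (2008), 2638--2716.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Pr73} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{RKC12} H. M. Ramli, E. Katzav and I. P. Castillo, \emph{Spectral properties of the Jacobi ensembles via the Coulomb gas approach}, J. Phys. A \textbf{45} (2012), 465005.

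\bibitem{TW94} C. A. Tracy and H. Widom, \emph{Level-spacing distributions and the Airy kernel}, Comm. Math. Phys. \textbf{159} (1994), 151--174.

\bibitem{WZ26} S. Wang and Q. Zeng, \emph{Lower tail large deviations of the extreme eigenvalue of beta-ensembles}, arXiv:2611.41242.

\end{thebibliography}
\end{document}
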